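# The Hodge conjecture for powers of cyclic covers of $(\mathbb P^1)^n$ branched along a chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider cyclic covers of $(\mathbb P^1)^n$ branched along the consecutive diagonals and along fibres of the projections. We show that the determinants of the eigenspaces of their cohomology are isomorphic, by algebraic cycles, to Fermat motives. For very general covers of prime degree we deduce the Hodge conjecture for all powers. These varieties have arbitrary dimension and arbitrarily many moduli, and in general their Hodge structures do not come from abelian varieties.

## Introduction

### 0.1. The determinant class

Let $T$ be a piece of the cohomology of a smooth projective variety whose Hodge group is $\mathrm{SO}(T)$. The Hodge classes in the tensor algebra of $T$ are generated by the intersection form and by the determinant $\det T\subset T^{\otimes\dim T}$. For K3 surfaces this is worked out by Varesco [Va]. For unitary Hodge groups, the determinants of the eigenspaces play the same role. Product formulas for periods [ST] suggest that such determinants are Fermat motives, but they provide no cycles.

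Cycles are known for cyclic covers of curves [Sc1, Sc2], for abelian fourfolds and split sixfolds of Weil type [Ma], and for certain K3 surfaces of large Picard number [Va, Fl]. The preprint [O1] treats all CM abelian varieties, while a manuscript on all K3 surfaces [O2] has been withdrawn. All these Hodge structures come from abelian varieties. For a very general hypersurface of even dimension and large degree, the Hodge conjecture on powers is known only in bounded tensor degree; see [BBU, §6.3.3].

### 0.2. The main theorems

Fix $d\ge2$. A *chain* consists of pairwise disjoint non-empty finite sets $A_1,\dots,A_n\subset\mathbb C$ and a function
$$f=\prod_{i=1}^{n-1}(x_i-x_{i+1})^{c_i}\prod_{i=1}^n\prod_{a\in A_i}(x_i-a)^{e_a}.$$
We require that no $c_i$ or $e_a$ is divisible by $d$, and that the degree of $f$ in each variable is divisible by $d$. The chain is *admissible* if $|A_1|,|A_n|\geq3$ and $|A_i|\ge2$ for all $i$.

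Let $X\to(\mathbb P^1)^n$ be the normal cover $w^d=f$. For a faithful character $\chi$ of $\mu_d$, let $M_\chi$ be the $\chi$-part of its motive. A homological motive is *of Fermat type* if it is a Tate twist of a tensor product of rank one eigenmotives of Fermat varieties of degree $d$.

**Theorem 0.1** (Theorem 4.1). *For every admissible chain, $\det M_\chi$ is of Fermat type.*

**Theorem 0.2** (Theorem 4.3). *Let $d$ be prime and $n\geq 2$. In an admissible chain, let one point of $A_n$ vary. For all but countably many of its positions, the Hodge conjecture holds for all powers of any projective toroidal resolution of $X$.*

This applies, for example, to a family of Calabi–Yau $n$-folds with $2n-1$ parameters for every $n\ge2$. Theorem 0.1 also produces exceptional cycles over finite fields (Corollary 4.4). We do not treat chains whose sets $A_i$ overlap, and the problem for general hypersurfaces remains open.

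### 0.3. Outline of the proof

The main step is to show that $\det M_\chi$ does not change when a point $x\in A_n$ moves. We identify $M_\chi$ with the motive of a space of Hecke modifications at $x$ between two indecomposable parabolic bundles of rank $r=\dim M_\chi$ on $\mathbb P^1$. The sequences of $r$ modifications leading from $E(-x)$ to $E$ form a flag variety. This is the cycle that makes the determinant constant.

We then let the points of $A_n$ collide. The determinant specializes to a product of determinants of shorter chains, and we conclude by induction. A specialization argument of this kind appears for K3 surfaces in [Va].

Hecke eigensheaves supported on a single bundle in each degree go back to Heinloth–Ngô–Yun [HNY] and Yun [Yu]. We also use Ringel's universal extensions [Ri] and a reflection argument of Crawley-Boevey–Shaw [CBS].

## 1. Chains and their motives

In this section, we fix conventions, degenerate a chain to shorter ones, and describe the local system obtained by moving a point.

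### 1.1. Conventions

We use constructible motives with $\overline{\mathbb Q}$-coefficients, their six operations [CD], and their Betti realization [Ay]. Such a motive vanishes if it vanishes at all geometric points. Over $\mathbb C$ all objects are dualizable, and Chow motives form a full subcategory. We write $\approx$ for an isomorphism up to Tate twist and shift.

For an invertible function $\Phi$ on a variety $Z$, let $\mathcal K(\Phi)$ be the $\chi$-part of the direct image of the unit object under the cover $w^d=\Phi$. Let $M_c(Z,\Phi)$ be its direct image with compact support to the point. Passing to an affine-space bundle over $Z$ changes this only by a twist and a shift.

**Lemma 1.1.** *Suppose that $\mathbb G_m$ acts on $Z$ and that $\Phi(tz)=t^k\Phi(z)$ with $d\nmid k$. Then $M_c(Z,\Phi)=0$.*

*Proof.* The automorphism $(t,z)\mapsto(t,tz)$ gives
$$M_c(\mathbb G_m,1)\otimes M_c(Z,\Phi)\simeq M_c(\mathbb G_m,t^k)\otimes M_c(Z,\Phi)=0.$$
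The motive $M_c(\mathbb G_m,1)$ has an invertible direct summand. ∎

Since the $A_i$ are disjoint, the branch divisor of $X$ has simple normal crossings. Its complement $U\subset(\mathbb P^1)^n$ is affine. By Kawamata's covering construction, $X$ is the quotient of a smooth projective variety by a finite group, so it has a Chow motive.

The character $\chi$ is non-trivial on every inertia group along the branch divisor. Hence $M=M_\chi$ equals $M_c(U,f)$, where $\mathcal K(f)$ is extended across the unramified divisors $x_i=\infty$. By Artin vanishing, $M$ has cohomology only in degree $n$. We also write $M=M(A_1,\dots,A_n)$. The motive $\det M$ is the summand of $M^{\otimes\dim M}$, modulo homological equivalence, that realizes to the top exterior power.

### 1.2. Degeneration

**Lemma 1.2** ([Sc2]). *If $n=1$ and $|A_1|\geq3$, then $\det M$ is of Fermat type.*

*Proof.* Here $X$ is a curve and $k=\dim M=|A_1|-2$. Let $N$ be the kernel of the product map $\mu_d^k\to\mu_d$. Then $\det M$ is the $\chi$-part of $X^k/(N\rtimes\mathfrak S_k)$. This quotient is the cover $w^d=\prod_aF(a)^{e_a}$ of the space $\mathbb P^k$ of binary forms $F$ of degree $k$. It is branched along $k+2$ hyperplanes in general position, so its $\chi$-part is an eigenmotive of the Fermat $k$-fold. ∎

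For a chain with $n\ge2$, choose $a\in\mathbb C\setminus\bigcup A_i$ and put
$$M'=M(A_1,\dots,A_{n-2},A_{n-1}\cup\{a\}),\qquad M''=M(A_1,\dots,A_{n-3},A_{n-2}\cup\{a\}).$$
The point $a$ has exponent $c_{n-1}$ in $M'$ and $c_{n-2}$ in $M''$. For $n=2$ we set $M''=\mathbb 1$. Let $C$ be the $\chi$-part of the curve $w^d=\prod_{b\in A_n}(z-b)^{e_b}$, which is branched at $A_n\cup\{\infty\}$.

**Proposition 1.3.** *If the isomorphism class of $\det M$ does not depend on the positions of the points of $A_n$, then*
$$\det M\simeq\det(M'\otimes C)\otimes\det(M''(-1)).$$

*Proof.* Replace $A_n$ by $a+tA_n$. Blow up the point $(a,0)$ of the $(x_n,t)$-surface, and extract a $d$-th root of $t$. The last factor $\mathbb P^1$ then degenerates to two lines meeting in a node. Let $\mathcal X$ be the normal cover $w^d=f$ of the total space, with fibres $X_t$.

The loop vanishing at the node surrounds all of $A_n$. Since $\sum_{b\in A_n}e_b\equiv-c_{n-1}\not\equiv0\pmod d$, the sheaf $\mathcal K(f)$ has non-trivial monodromy along this loop. So its stalks and its nearby cycles vanish on the double locus. Elsewhere the branch divisor has relative normal crossings. Therefore specialization identifies the $\chi$-parts of the homology of $X_t$, of $X_0$, and of the normalization of $(X_0)_{\rm red}$. The same holds for $\chi^{-1}$.

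The exceptional component contributes $M'\otimes C$. The other component contributes $M(A_1,\dots,A_{n-1},\{a\})$, where $a$ has exponent $-c_{n-1}$. To compute this motive, project away $x_n$. Over $x_{n-1}\ne a$ the fibres are copies of $\mathbb G_m$ with non-trivial Kummer motive, and they contribute nothing. Over $x_{n-1}=a$ they are affine lines. So the motive is $M''(-1)$.

By hypothesis, for general $t$ there are correspondences in both directions between $\det M$ and $\det M_t$ that induce isomorphisms. Chow varieties have countably many components, so these correspondences exist in a family after a finite base change. Specialize them to $t=0$ [Fu, §20.3] and lift them to the normalization. This gives non-zero morphisms in both directions between the rank one motives $\det M$ and $\det\big((M'\otimes C)\oplus M''(-1)\big)$. ∎

### 1.3. Moving one point

From now until the end of Section 3, the chain is admissible and $n\ge2$. Choose $x\in A_n$ and regard it as a variable $x_{n+1}$. Put
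$$c_n=e_x,\qquad B_n=A_n\setminus\{x\},\qquad B_i=A_i\quad(i<n).$$
Thus $|B_1|\ge3$ and all $|B_i|\ge2$. Let $S=\bigcup B_i$ and $\Omega=\mathbb A^1\setminus S$. The motives $M$ are the fibres $V_x$ of a motive $V$ over $\Omega$, which realizes to a local system $\mathbb V$ placed in degree $n$.

Define integers $r_i$ by
$$r_1=1,\qquad r_i+r_{i+1}=\sum_{j\le i}|B_j|\,r_j.\tag{1}$$
Then $r_2=|B_1|-1$ and $r_{i+1}=|B_i|r_i+r_{i-1}$ for $i\geq2$. Put $r=r_{n+1}$, so that $r\ge5$. For $s\in B_j$ put
$$u_s=r_j,\qquad \nu_s=e_s+c_j+\dots+c_n.$$
Let $\zeta$ be the primitive $d$-th root of unity giving the monodromy of $\mathcal K(t)$ at $0$.

**Lemma 1.4.** *The local system $\mathbb V$ is irreducible of rank $r$. Its monodromy at $\infty$ is the scalar $\zeta^{-c_n}$. The monodromy $g_s$ at $s\in S$ fixes a subspace of codimension exactly $u_s$ and acts on the quotient by $\zeta^{\nu_s}$.*

*Proof.* Integrate out $x_1,\dots,x_{i-1}$, using only the factors of $f$ that involve them. This gives a complex $\mathcal V_i$ on the affine $x_i$-line. We show by induction that $\mathcal V_i=j_*\mathbb V_i[1-i]$ for an irreducible local system $\mathbb V_i$.

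Let $\mathbb W$ be the twist of $\mathbb V_i$ by the Kummer sheaf of $\prod_{a\in B_i}(x_i-a)^{e_a}$. At a general point $y$, the complex $\mathcal V_{i+1}$ has the single cohomology group
$$H^1\big(\mathbb P^1,j_*(\mathbb W\otimes\mathcal K((x_i-y)^{c_i}))\big).$$
So $\mathbb V_{i+1}$ is a middle convolution of $\mathbb W$. By [Ka1, §§2.8–2.9 and 3.3] it is irreducible, and at each finite singular point its quotient by the invariants is that of $\mathbb W$ twisted by $\zeta^{c_i}$. The Euler–Poincaré formula gives (1) for the ranks.

It remains to exclude skyscraper summands of $\mathcal V_{i+1}$. By the decomposition theorem and relative hard Lefschetz, these would produce a non-zero stalk in some degree $\ge i+1$. Such a stalk is an $H_c^{\ge2}$ on $\mathbb P^1\setminus\{y\}$. It vanishes because there is non-trivial scalar monodromy at a point of $B_i\setminus\{y\}$.

Finally, the branch divisor has relative normal crossings near $x=\infty$, and $f$ has degree $c_n$ in $x$. This gives the monodromy at $\infty$. ∎

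## 2. Parabolic bundles

In this section, we realize $V$ on a space of maps between two parabolic bundles.

A *parabolic bundle* is a vector bundle $E$ on $\mathbb P^1$ with a subsheaf $K_E$ such that $E(-S)\subset K_E\subset E$. Morphisms preserve the subsheaves. For a morphism $m\colon E\to F$, let $m_s\colon(E/K_E)_s\to(F/K_F)_s$ be the induced map.

The *type* of $E$ is the vector $(\operatorname{rk}E,\ \dim(E/K_E)_s)$. It lies in the root lattice of the star-shaped graph with centre $0$ and one further vertex for each $s\in S$.

**Theorem 2.1** (Crawley-Boevey [CB]). *Over an algebraically closed field, the type of an indecomposable parabolic bundle is a positive root. If this root is real, then there is exactly one indecomposable parabolic bundle of that type in each degree.*

The reference records subspaces of the fibres rather than quotients. The two conventions differ by the reflections at the vertices $s$.

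### 2.1. Universal extensions

Let $L$ be the parabolic bundle $\mathcal O$ with $K_L=\mathcal O$. Then $\operatorname{Ext}^*(L,E)=H^*(K_E)$ and $\operatorname{Ext}^*(E,L)=H^*(E^\vee)$. Assume that
$$H^0(K_E)=H^0(E^\vee)=0.\tag{2}$$
Put $P_E=H^1(K_E)$ and $R_E=H^1(E^\vee)^\vee=H^0(E\otimes\omega)$. Form the universal extensions
$$0\to E\to E^+\to P_E\otimes L\to0,\qquad 0\to R_E\otimes L\to E'\to E^+\to0,$$
where we use $\operatorname{Ext}^1(E^+,L)=\operatorname{Ext}^1(E,L)$. Then $\deg E'=\deg E$ and $E'/K_{E'}=E/K_E$. By Riemann–Roch,
$$\operatorname{rk}E'=\operatorname{length}(E/K_E)-\operatorname{rk}E.$$
So the type of $E'$ is the reflection of the type of $E$ at the centre.

**Lemma 2.2.** *If $E$ and $F$ satisfy (2), there is an exact sequence*
$$0\to\operatorname{Hom}(P_E,R_F)\to\operatorname{Hom}(E',F')\to\operatorname{Hom}(E,F)\to0.$$
*If $E$ is indecomposable, so is $E'$.*

*Proof.* We have $\operatorname{Ext}^*(L,F^+)=0$ and $\operatorname{Hom}(E,L)=0$. Hence
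$$\operatorname{Hom}(E',F^+)=\operatorname{Hom}(E^+,F^+)=\operatorname{Hom}(E,F^+)=\operatorname{Hom}(E,F).$$
Also $\operatorname{Ext}^1(E',L)=0$ and $\operatorname{Hom}(E',L)=P_E^\vee$. Applying $\operatorname{Hom}(E',-)$ to the sequence defining $F'$ gives the first claim. For $F=E$ the kernel is an ideal of square zero, so $\operatorname{End}(E')$ is local whenever $\operatorname{End}(E)$ is. ∎

Now let $E$ and $F$ satisfy (2) and have the same type, with $\deg F=\deg E+1$. Assume that some injective map $E\to F$ has all $m_s$ invertible. After choosing bases, the determinants of maps $E\to F$ and $E'\to F'$ lie in the plane $H^0(\mathcal O(1))$.

**Lemma 2.3.** *There is a constant $\kappa\ne0$ such that every $m'\colon E'\to F'$ with image $m\colon E\to F$ satisfies*
$$\det m\wedge\det m'=\kappa\prod_s\det m_s.\tag{3}$$
*If all $m_s$ are invertible, then $m'\mapsto\det m'$ is an affine surjection from the space of lifts of $m$ onto the affine line defined by (3).*

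*Proof.* The identity is polynomial, so we may assume that $m$ is injective with all $m_s$ invertible. Then $T=F/E=K_F/K_E$ has length one. Let $z$ be its support and $\tau$ a generator. Choose a coordinate $t$ with $\infty\notin S\cup\{z\}$, and write $\det m=\xi\cdot(t-z)$. We identify $\omega$ with $\mathcal O(-2\infty)$ by means of $dt$. The symbol $\sim$ denotes equality up to a non-zero constant independent of $m'$.

The sequence $0\to E(k\infty)\to F(k\infty)\to T\to0$ identifies $\det R\Gamma(E(k\infty))\otimes\tau$ with $\det R\Gamma(F(k\infty))$. In fixed bases this is a scalar $\delta_k$. Define $\delta_K$ in the same way from $K_E\subset K_F$. Multiplicativity of determinants in exact sequences gives
$$\delta_k\sim\xi\,\delta_{k-1},\qquad\delta_0\sim\delta_K\prod_s\det m_s.\tag{4}$$

The map $m'$ respects the filtrations of $E'$ and $F'$ with graded pieces $R\otimes\mathcal O$, then $E$ or $F$, then $P\otimes\mathcal O$. On the outer pieces it induces the sequences
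$$0\to R_E\to R_F\to\mathbb C\tau\to0,\qquad 0\to\mathbb C\tau\to P_E\to P_F\to0.$$
Away from $z$, where $m$ is invertible, the snake lemma gives a map from the kernel $\mathcal O\tau$ of the second sequence to the cokernel $\mathcal O\tau$ of the first. This is a function $g$, and
$$\det m'\sim\delta_{-2}\,\delta_K^{-1}\cdot\det m\cdot g.\tag{5}$$

To compute $g$, let $\hat E\subset E'$ and $\hat F\subset F'$ be the preimages of $E$ and $F$. The quotient $\hat F/\hat E$ is the universal extension of $T$ by $H^0(T\otimes\omega)\otimes\mathcal O$. This is $\mathcal O(z)\tau$, mapping to $T$ by the residue, and $g\tau$ is a global section of it. The extension of $\mathcal O$ by $K_E$ with class $\tau\in P_E$ is the pullback of $K_F\to T$ along $\tau\colon\mathcal O\to T$. So $g\tau$ maps to $\pm\tau\in T$, which means that
$$g=\gamma\pm\frac1{t-z}$$
for a constant $\gamma$. Now (4) and (5) give $\xi\cdot(\det m')(z)\sim\prod_s\det m_s$, which is (3).

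If all $m_s$ are invertible, then $m$ is injective by (3), so the computation above applies. Adding $\varphi\in\operatorname{Hom}(P_E,R_F)$ to $m'$ changes $\gamma$ by the component $\mathbb C\tau\to\mathbb C\tau$ of $\varphi$. This proves the second claim. ∎

### 2.2. The bundles attached to a chain

Let $\alpha=(r,u_s)$, and define a linear form on the root lattice by
$$q(\beta)=-c_n\beta_0+\sum_s\nu_s\beta_s.$$

**Lemma 2.4.** *The vector $\alpha$ is a real root with $d\mid q(\alpha)$. It is not a sum of two or more positive roots $\beta$ with $d\mid q(\beta)$.*

*Proof.* Let $\sigma$ be the reflection at a simple root $\epsilon$ with $d\nmid q(\epsilon)$. Since $\sigma$ permutes the positive roots other than $\epsilon$, the stated properties pass from a pair $(\alpha,q)$ to $(\sigma\alpha,q\circ\sigma)$. They are also preserved when we add a vertex at which $\alpha$ vanishes, with any value of $q$.

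Start with the central vertex alone, $\alpha=\epsilon_0$ and $q=0$. For $i=1,\dots,n$ perform two steps.

1. Add the vertices $a\in B_i$ with $q(\epsilon_a)=-e_a$, and reflect at each of them. By the degree condition on $f$, we now have $q(\epsilon_0)\equiv c_i\pmod d$.
2. Reflect at the centre. Modulo $d$, this replaces $q(\epsilon_0)$ by $-c_i$ and adds $c_i$ to the other values.

By (1), the outcome is the given $\alpha$, and the given $q$ modulo $d$. ∎

We change one $\nu_s$ with $s\in B_1$ by a multiple of $d$, so that $q(\alpha)=0$. For a map $m$ between bundles of type $\alpha$ which is invertible at $S\cup\{\infty\}$, put
$$\Phi(m)=(\det m(\infty))^{-c_n}\prod_s(\det m_s)^{\nu_s},$$
using fixed bases of the determinant lines. This function is multiplicative and invariant under scaling.

By Theorem 2.1 and Lemma 2.4 there is a unique indecomposable parabolic bundle of type $\alpha$ in each degree. We call them $E_j$, with $\deg E_{j+1}=\deg E_j+1$. For $i<j$, let
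$$Y_{ij}\subset\mathbb P\operatorname{Hom}(E_i,E_j)$$
be the open set of maps invertible at $S\cup\{\infty\}$. Let $H_j$ be the direct image with compact support of $\mathcal K(\Phi)$ under the map $Y_{j-1,j}\to\Omega$ that sends $m$ to the zero of $\det m$.

**Proposition 2.5.** *For a suitable choice of the origin of the numbering, $H_1\approx V$.*

*Proof.* Start with $E=\mathcal O(1)$ and $F=\mathcal O(2)$, with $K_E=E(-B_1)$ and $K_F=F(-B_1)$. They satisfy (2) because $|B_1|\ge3$. Form $E'$ and $F'$.

The defining extensions give $H^0(E'^\vee(-1))=H^0(K_{E'}(-1))=0$. As $|B_2|\ge2$, the bundle $E'(1)$ with the subsheaf $K_{E'}(1)(-B_2)$ satisfies (2) again, and likewise for $F'$. This modification does not change the spaces of morphisms. Continue in the same way with $B_2,\dots,B_n$, ending with a universal extension. By Lemma 2.2 we obtain indecomposable bundles of type $\alpha$ and consecutive degrees, which we call $E_0$ and $E_1$.

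A map $m\colon E_0\to E_1$ induces maps at all earlier stages. Let $\xi_1,\dots,\xi_{n+1}\in H^0(\mathcal O(1))$ be their determinants, with $\xi_{n+1}=\det m$. By construction and by (3),
$$\xi_i(a)\sim\det m_a\quad(a\in B_i),\qquad \xi_i\wedge\xi_{i+1}\sim\prod_{s\in B_1\cup\dots\cup B_i}\det m_s.\tag{6}$$
Let $x_i$ be the zero of $\xi_i$. By (6) and Lemma 2.3, the map $m\mapsto(x_1,\dots,x_{n+1})$ presents $Y_{01}$ as a tower of affine-space bundles over
$$\{x_i\notin B_i\text{ and }x_i\ne x_{i+1}\text{ for }i\le n\}\subset(\mathbb P^1)^n\times\Omega.$$
This is the family of the open sets $U$. By (6), the pullback of $f$ equals $\Phi$ up to a constant and a $d$-th power. ∎

## 3. Hecke modifications and the determinant

In this section, we prove that $\det V_x$ is independent of $x$.

Let $\widetilde Y_{j,j+k}$ be the variety of maps $m\in Y_{j,j+k}$ together with a flag of subsheaves
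$$\operatorname{im}m=G_0\subset G_1\subset\dots\subset G_k=E_{j+k}$$
whose successive quotients have length one. Their supports define $p\colon\widetilde Y_{j,j+k}\to\Omega^k$. Each $G_l$ agrees with $E_{j+k}$ near $S\cup\{\infty\}$, so it is a parabolic bundle of type $\alpha$.

**Lemma 3.1.** *We have $p_!\mathcal K(\Phi)\approx H_{j+1}\boxtimes\dots\boxtimes H_{j+k}$. Consequently, for $y\in\Omega$ there is an isomorphism over $\Omega\setminus\{y\}$*
$$H_j\otimes(H_{j+1})_y\simeq(H_j)_y\otimes H_{j+1}.\tag{7}$$

*Proof.* The bundle $G_l$ is indecomposable exactly when $G_l\simeq E_{j+l}$, which is a locally closed condition. We show, successively for $l=1,\dots,k-1$, that imposing this condition does not change $p_!\mathcal K(\Phi)$.

Assume it imposed for $G_1,\dots,G_{l-1}$. Project to the variety that records $G_l\subset\dots\subset G_k$ and the point of $\Omega^k$. Consider a geometric point at which $G_l$ is decomposable. By Theorem 2.1 and Lemma 2.4, $G_l$ has a direct summand of type $\beta$ with $d\nmid q(\beta)$. Scaling this summand by $t$ acts on the fibre and multiplies $\Phi$ by $t^{q(\beta)}$. By Lemma 1.1 the direct image vanishes at this point. So it is supported where $G_l$ is indecomposable, as claimed.

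Composition maps $Y_{j,j+1}\times\dots\times Y_{j+k-1,j+k}$ onto the locus where all $G_l$ are indecomposable. This map is a tower of torsors under the groups $\operatorname{Aut}(E_{j+l})/\mathbb G_m$, which are unipotent. Since $\Phi$ is multiplicative, the first claim follows.

For $k=2$, off the diagonal of $\Omega^2$, a flag is the same as an ordering of the two zeros of $\det m$. So $p_!\mathcal K(\Phi)$ is invariant there under exchange of the coordinates. This gives (7). ∎

Now take $j=0$ and $k=r$. Let $Q$ parametrize subsheaves of colength $r$ in $E_r$, with quotient supported in $\Omega$, together with an ordering of the support. Let $\pi\colon\widetilde Q\to Q$ be the map from the space of flags. We use two standard facts [La, MV].

- The map $\pi$ is small and birational. Hence $R\pi_*\overline{\mathbb Q}$ is equivariant for the action of $\mathfrak S_r$ on the orderings.
- Over a point $(x,\dots,x)$ it is, up to shift, the $r$-th convolution power of the minuscule sheaf for $\mathrm{GL}_r$. Its summand supported at the point $E_r(-x)$ is the isotypic component for a character $\varepsilon$ of $\mathfrak S_r$.

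The variety $\widetilde Y_{0r}$ is obtained from $\pi$ by base change. By Lemma 3.1, the realization of $H_1\boxtimes\dots\boxtimes H_r$ is therefore $\mathfrak S_r$-equivariant. Restricting to the diagonal, we obtain an action of $\mathfrak S_r$ on the realization of $H_1\otimes\dots\otimes H_r$.

**Lemma 3.2.** *The motive $H_1\otimes\dots\otimes H_r$ has a direct summand $N\approx\mathcal K\big(\prod_s(x-s)^{\nu_su_s}\big)$ whose realization is the $\varepsilon$-isotypic component.*

*Proof.* Restrict $\pi$ to the diagonal $\Omega\subset\Omega^r$, and let $\sigma$ be the section $x\mapsto E_r(-x)$ of $Q$. The fibres of $\widetilde Q\to\Omega$ are smooth of dimension $2\delta=r(r-1)$. The preimage of $\sigma(x)$ is the flag variety of $(E_r)_x$. It has dimension $\delta$, and its normal bundle is its cotangent bundle, as in the Springer resolution. The Gysin map, and restriction followed by integration, give morphisms of motives
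$$\sigma_*\mathbb 1(-\delta)[-2\delta]\to\pi_*\mathbb 1\to\sigma_*\mathbb 1(-\delta)[-2\delta].$$
Their composite is the self-intersection number $\pm r!$. So they define a direct summand, which realizes to the $\varepsilon$-component.

Pull this summand back along $m\mapsto\operatorname{im}m$, tensor with $\mathcal K(\Phi)$, and push forward to $\Omega$. We obtain the motive of the maps $m$ with image $E_r(-x)$. By uniqueness of the indecomposables, $E_r\simeq E_0(1)$. So these maps are $(t-x)g$, with $g$ in the unipotent group $\operatorname{Aut}(E_0)/\mathbb G_m$. On them $\Phi\sim\prod_s(x-s)^{\nu_su_s}$. ∎

**Proposition 3.3.** *For all $x,x'\in\Omega$, the homological motives $\det V_x$ and $\det V_{x'}$ are isomorphic.*

*Proof.* Choose $y\ne x,x'$ in $\Omega$ and work over $\Omega\setminus\{y\}$. By Lemma 3.2, no fibre of any $H_j$ has zero realization. By Proposition 2.5, the isomorphisms (7) and the irreducibility of $\mathbb V$, the total cohomology sheaf of $H_j$ is $\mathbb V\otimes W_j$ for a vector space $W_j$, for $j=1,\dots,r$.

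Put $W=\bigotimes_jW_j$. Since $\mathbb V^{\boxtimes r}$ is irreducible, the equivariant structure on $\mathbb V^{\boxtimes r}\otimes W$ is the product of the permutation action and a representation of $\mathfrak S_r$ on $W$. By Lemma 3.2, the $\varepsilon$-component of $\mathbb V^{\otimes r}\otimes W$ has rank one. As $\mathbb V$ has rank $r$, every Schur functor of degree $r$ is non-zero on $\mathbb V$, and only $\bigwedge^r\mathbb V$ has rank one. By Schur–Weyl duality, $W$ is a line and $N$ realizes to $\bigwedge^r\mathbb V\otimes W$.

In particular, $(H_j)_y$ has Euler characteristic $\pm r\ne0$. So $\mathbb 1$ is a direct summand of $(H_j)_y\otimes(H_j)_y^\vee$. By (7), $H_{j+1}$ is then a direct summand of the product of $H_j$ and a constant motive. Inductively, $H_j$ is a direct summand of $V\otimes D_j$ with $D_j$ constant. By Schur's lemma, the inclusion realizes to the identity of $\mathbb V$ tensored with a linear map.

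Put $D=\bigotimes_jD_j$. We have obtained morphisms
$$N\xrightarrow{\ \iota\ }V^{\otimes r}\otimes D\xrightarrow{\ \rho\ }N,\qquad\rho\iota=\mathrm{id}.$$
On cohomology sheaves, $\iota=\theta\otimes v$, where $\theta$ is an isomorphism onto $\bigwedge^r\mathbb V$ and $v$ is a vector in the realization of $D$. On the product of $\bigwedge^r\mathbb V$ with that realization, $\rho=\theta^{-1}\otimes v^*$ for a linear form $v^*$ with $v^*(v)=1$. Both $v$ and $v^*$ are independent of the point, since $\iota$ and $\rho$ induce morphisms of local systems.

The fibres of a Kummer motive at complex points are trivial, so $N_x\simeq N_{x'}$. The adjoints of $\rho_x$ and $\iota_{x'}$ therefore compose to a morphism
$$V_x^{\otimes r}\to N_x\otimes D^\vee\simeq N_{x'}\otimes D^\vee\to V_{x'}^{\otimes r}.$$
Its source and target are Chow motives, so it is an algebraic correspondence. Because $v^*(v)=1$, it maps $\bigwedge^r\mathbb V_x$ isomorphically onto $\bigwedge^r\mathbb V_{x'}$. Exchanging $x$ and $x'$ gives an inverse up to a scalar. ∎

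## 4. The Hodge conjecture for powers

In this section, we prove the results stated in the introduction.

**Theorem 4.1.** *For every admissible chain, $\det M_\chi$ is of Fermat type.*

*Proof.* We use induction on $n$. The case $n=1$ is Lemma 1.2. For $n\ge2$, Proposition 3.3 lets us move the points of $A_n$ one at a time without changing $\det M$. By Proposition 1.3, $\det M$ is a Tate twist of
$$(\det M')^{\otimes\dim C}\otimes(\det C)^{\otimes\dim M'}\otimes\det M''.$$
The chains defining $M'$ and, for $n\geq3$, $M''$ are admissible and shorter. Lemma 1.2 applies to $C$ after a change of coordinate. ∎

**Proposition 4.2.** *Consider an admissible chain with $d$ prime and $n\ge2$. Let $G^0$ be the connected algebraic monodromy group of $\bigoplus_{\chi\ne1}\mathbb V_\chi$.*

1. *If $d=2$, then $G^0=\mathrm{SO}_r$ for even $n$, and $G^0=\mathrm{Sp}_r$ for odd $n$.*
2. *If $d$ is odd, then $G^0=\prod\mathrm{SL}(\mathbb V_\chi)$, with one factor for each pair $\{\chi,\chi^{-1}\}$.*

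*Proof.* Fix $\chi$. We first show that $\mathbb V$ is primitive. Suppose that the monodromy permutes $k\ge2$ blocks of dimension $r/k$ transitively, and that $g_s$ has $k-b_s$ cycles on them. Then $u_s\ge b_sr/k$. The monodromy at $\infty$ is scalar, so Riemann–Hurwitz gives $\sum_sb_s\ge2k-2$. Hence $\sum_{b_s>0}u_s\ge r$.

A cycle of length $l$ produces a full coset of $\mu_l$ among the eigenvalues. For $s\in B_n$ the only eigenvalues are $1$ and $\zeta^{e_s+c_n}\ne-1$, so $b_s=0$. By (1), the remaining $u_s$ add up to $r_{n-1}+r_n<r$. This is a contradiction.

By Clifford theory $\mathbb V=\mathbb V'\otimes\mathbb V''$, where $G^0$ acts irreducibly on the first factor and trivially on the second, and the monodromy acts by tensor products of matrices. For $s\in B_1$, the element $g_s$ is a pseudo-reflection. So one of the two factors has rank one.

The group $G^0$ is semisimple by a theorem of Deligne. Thus if $\mathbb V'$ had rank one, the monodromy would be finite. For $d=2$ this is impossible, since $g_s$ is a non-trivial unipotent for $s\in B_n$. For odd $d$, the pseudo-reflection is unipotent or has order $d$. But in a finite primitive group in dimension $\ge5$, every pseudo-reflection has order two [Mi]. So $G^0$ acts irreducibly on $\mathbb V$.

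An irreducible semisimple Lie algebra normalized by a pseudo-reflection is $\mathfrak{sl}$, $\mathfrak{so}$ or $\mathfrak{sp}$ [Ka2, Thms. 1.4, 1.5]. For $d=2$ the intersection form then gives (1).

Let $d$ be odd, and suppose $\mathbb V_\chi\simeq\mathbb V_{\chi'}\otimes\mathbb L$ with $\mathbb L$ of rank one. At each $s\in S$, the eigenvalue $1$ has multiplicity at least $r-r_n>r/2$ in both systems. So $\mathbb L$ is unramified on $\mathbb A^1$, hence trivial. The monodromy at $\infty$ then gives $\chi=\chi'$. Since $\mathbb V_\chi^\vee=\mathbb V_{\chi^{-1}}$, this excludes $\mathfrak{so}$ and $\mathfrak{sp}$. It also verifies the Goursat–Kolchin–Ribet criterion [Ka2, Prop. 1.8.2], which gives (2). ∎

**Theorem 4.3.** *Consider an admissible chain with $d$ prime and $n\ge2$. For all but countably many $x\in\Omega$, the Hodge conjecture holds for all powers of any projective toroidal resolution $\widetilde X$ of $X$.*

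*Proof.* Let $T\subset H^n(X,\mathbb Q)$ be the sum of the non-trivial eigenspaces. As $d$ is prime, $X$ is totally ramified over the branch divisor. The preimage of that divisor in $\widetilde X$ is therefore stratified by torsors under split tori over open subsets of products of lines. So all cohomology classes of $\widetilde X$ supported on it are algebraic. It follows that $H^*(\widetilde X,\mathbb Q)$ is the sum of $T$ and a space of algebraic classes. It suffices to treat Hodge classes in the tensor powers of $T$.

For $x$ outside a countable set, these classes are $G^0$-invariant [De, §7]. By Proposition 4.2 and the first fundamental theorem of invariant theory, the invariants are spanned by permuted products of tensors of two kinds.

- The canonical tensors in $\mathbb V_\chi\otimes\mathbb V_{\chi^{-1}}$. These are eigencomponents of the diagonal, hence algebraic.
- The determinants $\bigwedge^r\mathbb V_\chi$. By Theorem 4.1, these lie in the images of algebraic correspondences from products of Fermat varieties of degree $d$.

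So each Hodge class lies in a sum of images of algebraic correspondences from such products. This holds first over $\overline{\mathbb Q}$, and hence over $\mathbb Q$. By semisimplicity of polarizable Hodge structures, the class is the image of Hodge classes on those products. These are algebraic by Shioda's theorem that the Hodge conjecture holds for all products of Fermat varieties of a fixed prime degree [Sh]. ∎

For $d=2$ and even $n$, the rank $r$ is odd by (1). Over a finite field, Frobenius then has an eigenvalue $\pm1$ on the anti-invariant part $T_\ell$ of $H^n(X,\mathbb Q_\ell(n/2))$. The Tate conjecture predicts a corresponding cycle.

**Corollary 4.4.** *Let $X$ be given by an admissible chain with $d=2$ and $n$ even over a finite field of odd characteristic. Suppose that exactly one Frobenius eigenvalue on $T_\ell$, counted with multiplicity, is a root of unity. Then its eigenline is spanned by an algebraic class over the algebraic closure.*

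*Proof.* Lift the points of the chain, and a Kawamata cover, to characteristic zero. Fermat motives of degree two are Tate motives. So the determinant class of the lift is algebraic by Theorem 4.1, and by specialization $\det T_\ell$ is algebraic.

Frobenius acts on $T_\ell$ by an algebraic orthogonal transformation $\varphi$. The skew transformation $\varphi-\varphi^t$ defines an algebraic class $\eta\in\bigwedge^2T_\ell$ whose kernel is the given eigenline. Contracting $\det T_\ell$ with $\eta^{(r-1)/2}$ gives a generator of that line. ∎

We close with two families to which Theorem 4.3 applies.

**Example 4.5** (*Calabi–Yau varieties*). Take $d=2$, $|A_1|=|A_n|=3$, and $|A_i|=2$ otherwise. Then $K_X$ is trivial, and $X$ depends on $2n-1$ parameters. These are the varieties attached to two-dimensional train-track Feynman integrals in [DK]. The ranks for $n=2,3,4,\dots$ are $5,12,29,\dots$. For $n=4$, Theorem 4.1 gives a cycle of codimension $58$ on $X^{29}$ whose class is not generated by diagonals and divisors.

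**Example 4.6** (*Double covers not of abelian type*). Take any admissible chain with $d=2$ and $n\ge4$ even, so that $T^{n,0}\ne0$. For very general $x$ the Hodge group is $\mathrm{SO}(T)$. Its Lie algebra $\bigwedge^2T(n)$ has a Hodge component of type $(k,-k)$ with $k\ge2$. By [De, §7], $T$ is not in the tensor category generated by the Hodge structures of abelian varieties.
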